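\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\A{\mathbb A}
\def\1{\mathbf 1}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\SH{\mathcal{SH}}
\def\PS{\mathcal P_\Sigma}
\def\Mult{\mathcal M\mathrm{ult}}
\def\Sph{\mathrm S}
\def\Weil{\mathrm R}
\def\pt{\bullet}
\def\Sm{\mathrm{Sm}}
\def\Sch{\mathrm{Sch}}
\def\Shv{\mathrm{Shv}}
\def\Nis{\mathrm{Nis}}
\def\mot{\mathrm{mot}}
\def\Mod{\mathrm{Mod}}
\def\CAlg{\mathrm{CAlg}}
\def\Map{\mathrm{Map}}
\def\Ind{\mathrm{Ind}}
\def\Span{\mathrm{Span}}
\def\all{\mathrm{all}}
\def\flf{\mathrm{flf}}
\def\fet{\mathrm{f\acute et}}
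\def\id{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{A formula for motivic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the norm functors of Bachmann and Hoyois. If $p\colon T\to S$ is finite locally free, or more generally integral and universally open, the norm of a pointed motivic space $Z$ is $(p_*Z)_+\wedge_{(p_*M)_+}\Sph^0$, where $M$ is the multiplicative monoid $\{0,1\}$. This is the only symmetric monoidal extension of $p_*$ to pointed spaces that preserves sifted colimits, and it extends uniquely to spectra when $p$ is finite \'etale. The existence of the norm and its value on Thom spaces both come from an elementary lemma on semilattices. The coherence of norms follows from their uniqueness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

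The purpose of this paper is to give a simpler proof of the theorem of Bachmann and Hoyois \cite{BH} that motivic homotopy theory admits norm functors.

\subsection{Norm functors}

For a scheme $S$, let $\PS(\Sm_S)$ be the $\infty$-category of presheaves of spaces on smooth $S$-schemes that take finite sums to products. It contains the motivic spaces $\H(S)$. We write $\H_\pt(S)$ for pointed motivic spaces and $\SH(S)$ for motivic spectra. Unpointed objects are multiplied by the cartesian product, and pointed objects and spectra by the smash product.

Call a functor \emph{multiplicative} if it is symmetric monoidal and preserves sifted colimits, and write $\Mult=\CAlg(\mathrm{Cat}_\infty^{\mathrm{sift}})$ for the $\infty$-category whose morphisms are these functors. For any $p\colon T\to S$, the pushforward $p_*\colon\PS(\Sm_T)\to\PS(\Sm_S)$ is multiplicative, because products and sifted colimits are computed sectionwise. The norm is its extension to pointed objects and to spectra.

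\begin{theorem}[Bachmann--Hoyois]\label{thm:main}
Let $p\colon T\to S$ be universally open and universally closed.
\begin{enumerate}
\item There is a unique multiplicative functor $p_\otimes\colon\PS(\Sm_T)_\pt\to\PS(\Sm_S)_\pt$ equipped with a symmetric monoidal natural equivalence $p_\otimes(X_+)\simeq(p_*X)_+$.
\item Let $f\colon Y_+\to X_+$ be a pointed map and $Y'=f^{-1}(X)$. Then $p_\otimes(f)$ is $p_*(f)$ on the summand $p_*Y'$ of $p_*Y$, and it sends the complementary summand to the base point. If $p$ is the fold map $S^{\sqcup n}\to S$, then $p_\otimes$ is the $n$-fold smash product. If $p$ is a universal homeomorphism, then $p_\otimes\simeq p_*$.
\item If $p$ is integral, $p_\otimes$ preserves Nisnevich and motivic equivalences. It induces a multiplicative functor $\H_\pt(T)\to\H_\pt(S)$, the unique one extending $p_*\colon\H(T)\to\H(S)$, and likewise for Nisnevich sheaves.
\item If $p$ is finite \'etale, $\Sigma^\infty p_\otimes$ extends uniquely to a symmetric monoidal functor $p_\otimes\colon\SH(T)\to\SH(S)$ preserving filtered colimits. This extension is multiplicative.
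\end{enumerate}
Moreover:
\begin{enumerate}\setcounter{enumi}{4}
\item The norms and the pullbacks assemble into functors
\[
\H_\pt^\otimes\colon\Span(\Sch,\all,\flf)\to\Mult,\qquad \SH^\otimes\colon\Span(\Sch,\all,\fet)\to\Mult,
\]
sending $X\xleftarrow fY\xrightarrow pZ$ to $p_\otimes f^*$. Here the forward leg $p$ is finite locally free, resp.\ finite \'etale. The functors $(-)_+$ and $\Sigma^\infty$ are natural with respect to such spans.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3.3, Proposition 4.5, and \S6.1]{BH}. Uniqueness always means that the space of choices is contractible. Assertion (1) is slightly stronger than the original, where the first formula in (2) is imposed in order to obtain uniqueness.

\subsection{Summary of the construction}

Let $M=\{0,1\}$ under multiplication. It acts on every pointed object $Z$, with $0$ acting by the constant map, and one recovers $Z$ as $Z_+\wedge_{M_+}\Sph^0$. This expression uses only unpointed objects and a bar construction, so it dictates the value of a multiplicative functor:
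\begin{equation}\label{eq:norm}
p_\otimes Z=(p_*Z)_+\wedge_{(p_*M)_+}\Sph^0.
\end{equation}
The only datum to be supplied is a map of monoids $p_*M\to M$. Now $M$ is the sheaf of clopen subsets, and we send a clopen subset of $T$ to the set of points of $S$ whose whole fiber it contains.

The right-hand side of \eqref{eq:norm} visibly preserves sifted colimits, and it preserves motivic equivalences whenever $p_*$ does. There is then one computation to make: if $Z$ is a presheaf of sets, \eqref{eq:norm} is the quotient of $p_*Z$ by the ``fat wedge''. This is a statement about ideals in a semilattice (Lemma~\ref{lem:semilattice}). Taking $Z=Y_+$ proves that \eqref{eq:norm} extends $p_*$, and taking $Z$ to be a Thom space shows that it stabilizes.

Finally, we show that $(-)_+$ is an \emph{epimorphism} in $\Mult$, as is $\Sigma^\infty$. Extending a multiplicative functor along them is therefore a property, and the norms inherit all their coherence from the right adjoints $p_*$.

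\subsection{Earlier work}

Unstable norms are due to Voevodsky \cite[\S5.2]{Del}, who defined them on sheaves of sets as quotients of the Weil restriction. In \cite{BH}, the Weil restriction is first extended to maps with clopen domain of definition and then Kan extended. Spans with a clopen leg are also the starting point of the versions for stacks \cite{Bac} and algebraic spaces \cite{Shi}, and a normed smash product on pointed objects appears again in \cite{BHop}.

With the Kan extension as definition, the work lies in computing it on a quotient. In \cite{BH} this takes a decomposition of $p_*$ into cross terms (Lemma 3.1), a formula for stalks (Lemma 3.4), a truncatedness result resting on hypercompleteness and Deligne's theorem (Lemma 3.6), and a comparison of two simplicial resolutions (Proposition 3.7). Lemma~\ref{lem:semilattice} and its immediate consequence, Lemma~\ref{lem:wedge}, replace all of this. We also do not need the categories of marked $\infty$-categories and the partial left adjoints through which coherence is obtained in \cite[\S6.1]{BH}.

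Two ingredients are unchanged, and we claim no novelty for them. They are Proposition~\ref{prop:pushforward}, on the unpointed pushforward, and Lemma~\ref{lem:inversion}, a variant of Robalo's universal property. Their proofs are included and are condensed from \cite[Proposition 2.11 and Lemma 4.1]{BH}; the first uses a saturation argument of Voevodsky \cite{Voe}.

The view of pointed sets as modules over $\{0,1\}$ is familiar from geometry over $\mathbb F_1$; see for instance \cite{CLS}. The model for our uniqueness statement is Lurie's theorem that pointed spaces are idempotent among presentable $\infty$-categories \cite[Proposition 4.8.2.11]{HA}. Parametrized versions of that theorem give the uniqueness \cite{CHLL} and, following Nardin, the existence \cite{HJS} of equivariant norms. These results concern functors that preserve or distribute over all colimits, whereas we only assume that sifted colimits are preserved.

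\subsection{Standing assumptions}

As in \cite{BH}, schemes are quasi-compact and quasi-separated, and objects of $\Sm_S$ are finitely presented. We write $U_T=U\times_ST$, and $\Weil_p$ for Weil restriction along $p$. The $\infty$-category $\PS(\Sm_S)$ is the $\infty$-topos of sheaves for finite clopen partitions, and the representables generate it under sifted colimits. A presheaf is evaluated on a henselization by taking the colimit over its neighborhoods.

We take for granted the standard properties of the Nisnevich topology and of motivic localization (\cite[\S3]{MV}, \cite[Appendix C]{Hoy}). Namely, coverings have finite subcoverings; a covering of a henselian local scheme has a section; henselizations detect isomorphisms of sheaves of sets; motivic spaces are closed under filtered colimits of presheaves; and the localization functors $\mathrm L_\Nis$ and $\mathrm L_\mot$ preserve finite products.

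\section{Preliminaries}

\subsection{Multiplicative functors}

Let $e\colon\C\to\D$ and $F\colon\C\to\E$ be morphisms in $\Mult$. An \emph{extension} of $F$ along $e$ is a multiplicative functor $G\colon\D\to\E$ with a symmetric monoidal equivalence $Ge\simeq F$. We call $e$ an \emph{epimorphism} if the space of extensions of every $F$ is empty or contractible. We use two general facts.

\begin{enumerate}
\item[(A)] \emph{Modules.} Let $A$ be a commutative algebra in $\C$. The space of extensions of $F$ along the free module functor $\C\to\Mod_A(\C)$ is $\Map_{\CAlg(\E)}(FA,\1)$, naturally in $\E$. A map $\epsilon\colon FA\to\1$ corresponds to the functor
\[F_\epsilon(X)=FX\otimes_{FA}\1.\]
This follows by passing to commutative algebras in \cite[Theorems 4.8.5.5 and 4.8.5.16]{HA}, according to which $(\C,A)\mapsto(\C,\Mod_A(\C),A)$ is fully faithful and symmetric monoidal.
\item[(B)] \emph{Localizations.} A multiplicative functor $L$ with a fully faithful right adjoint $u$ is an epimorphism, and $F$ extends along $L$ if and only if it inverts the unit maps $X\to uLX$. This is the universal property of symmetric monoidal localization \cite[Proposition 4.1.7.4]{HA}. The extension preserves sifted colimits because every diagram in the target of $L$ lifts along $L$.
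\end{enumerate}

\subsection{Pointed objects as modules}

Let $\C$ be a presentable cartesian closed $\infty$-category. The functor $(-)_+\colon\C\to\C_\pt$ is symmetric monoidal, and its right adjoint $u$ is conservative and preserves sifted colimits. Let $M=\{0,1\}$ be the constant commutative monoid in $\C$. Let $\rho\colon M_+\to\Sph^0$ be the map of commutative algebras that sends $0$ to the base point. We obtain an adjunction
\[
L:\Mod_M(\C)\rightleftarrows\C_\pt:u,\qquad LX=X_+\wedge_{M_+}\Sph^0,
\]
in which $L$ is symmetric monoidal and $L(Y\times M)=Y_+$. The module $uZ$ is the object underlying $Z$, on which $0$ acts by the constant map. We will use the cofiber sequence of $M_+$-modules
\begin{equation}\label{eq:cofiber}
\{0\}_+\to M_+\xrightarrow\rho\Sph^0.
\end{equation}

\begin{lemma}\label{lem:modules}
Let $X$ be an $M$-module on which the action of $0$ factors through the final object. Then $X\to uLX$ is an equivalence. Consequently, $u\colon\C_\pt\to\Mod_M(\C)$ is fully faithful.
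\end{lemma}

\begin{proof}
By \eqref{eq:cofiber}, the unit is the quotient map $X\to X/X^0$, where $X^0=X\otimes_M\{0\}$. The module $\{0\}$ is the retract of $M$ cut out by the idempotent $0$, so $X^0$ is the retract of $X$ cut out by the action of $0$. By hypothesis the identity of $X^0$ then factors through $*$, whence $X^0\simeq *$. This proves the first claim. Applied to $X=uZ$, it shows by the triangle identity that the counit $LuZ\to Z$ is an equivalence.
\end{proof}

\begin{proposition}\label{prop:pointing}
Let $F\colon\C\to\E$ be a multiplicative functor.
\begin{enumerate}
\item The space of extensions of $F$ along $(-)_+\colon\C\to\C_\pt$ is empty or contractible.
\item Let $\epsilon\colon FM\to\1$ be a map of commutative algebras. Suppose that the inclusion $Y\to u(Y_+)$ induces an equivalence $FY\to F_\epsilon(u(Y_+))$ for all $Y$ in a class that generates $\C$ under sifted colimits. Then $Z\mapsto F_\epsilon(uZ)$ is an extension of $F$.
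\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (A), (B), and Lemma~\ref{lem:modules}, the assignment $G\mapsto G(\rho)$ identifies the space of extensions with a union of components of $K=\Map_{\CAlg(\E)}(FM,\1)$. Let $G$ and $G'$ be extensions, with images $\epsilon$ and $\epsilon'$. We show that they lie in the same component and that this component is contractible.

Let $\Delta$ be the diagonal of $M$, and write $\eta$ for unit maps of algebras. In commutative algebras in pointed sets, and hence in $\CAlg(\C_\pt)$, we have
\[
(\id\wedge\rho)\circ\Delta_+=\eta\circ\rho=(\rho\wedge\id)\circ\Delta_+\colon M_+\to M_+.
\]
Apply $G$ to the first equation and compose with $\epsilon'$. Apply $G'$ to the second and compose with $\epsilon$. This gives paths $\epsilon\simeq(\epsilon'\otimes\epsilon)\circ F(\Delta)\simeq\epsilon'$ in $K$.

Next, $\{0\}_+\wedge_{M_+}\Sph^0=Lu(*)$ is zero by Lemma~\ref{lem:modules}, so \eqref{eq:cofiber} gives $\Sph^0\simeq\Sph^0\wedge_{M_+}\Sph^0$. Since $G$ preserves bar constructions, $\1\simeq\1\otimes_{FM}\1$, which says that $\epsilon$ is an epimorphism in $\CAlg(\E)$. Hence $\epsilon^*\colon *\simeq\Map_{\CAlg(\E)}(\1,\1)\to K$ is the inclusion of a component.

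(2) The hypothesis says that $F_\epsilon$ inverts the unit of $L\dashv u$ at the free module $Y\times M$. Such modules generate $\Mod_M(\C)$ under sifted colimits, which $L$, $u$, and $F_\epsilon$ preserve. So $F_\epsilon$ inverts all unit maps. By (B) we have $F_\epsilon\simeq GL$ for an extension $G$ of $F$, and $G\simeq GLu\simeq F_\epsilon u$.
\end{proof}

\subsection{Pushforward along integral morphisms}

\begin{proposition}\label{prop:pushforward}
If $p\colon T\to S$ is integral, then $p_*\colon\PS(\Sm_T)\to\PS(\Sm_S)$ preserves Nisnevich and motivic equivalences.
\end{proposition}

\begin{proof}
Let $\mathrm L$ be $\mathrm L_\Nis$ or $\mathrm L_\mot$. Let $W$ be the class of morphisms $f$ such that $\mathrm Lp_*$ inverts $f\sqcup\id_Y$ for all $Y\in\PS(\Sm_T)$. Since $\mathrm Lp_*$ preserves sifted colimits, it is enough to test representable $Y$. The class $W$ contains the equivalences and is closed under 2-out-of-3, sifted colimits, and finite sums. It is therefore closed under all colimits, and so under cobase change; that is, it is strongly saturated. It remains to see that $W$ contains the generating equivalences.

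For $X,Y\in\Sm_T$, the projection $(\A^1\times X)\sqcup Y\to X\sqcup Y$ is an $\A^1$-homotopy equivalence. The functor $p_*$ preserves $\A^1$-homotopies, by means of the map $\A^1_S\to p_*\A^1_T$. This disposes of the $\A^1$-projections.

The other generators are the sieves $R\subset X$ generated by a single Nisnevich covering map $X'\to X$. They are stable under $(-)\sqcup\id_Y$, so we must show that the monomorphism $p_*R\subset p_*X$ is surjective on stalks. Thus let $U$ be a henselian local $S$-scheme; we have to lift a given map $U_T=\Spec A\to X$ to $X'$. The ring $A$ is a filtered union of finite $\mathcal O(U)$-algebras, each of which is a finite product of henselian local rings. Hence, for a maximal ideal $\mathfrak m\subset A$, the ring $A_{\mathfrak m}$ is henselian and is the colimit of the rings $A[1/e]$ for idempotents $e\notin\mathfrak m$. A lift exists over $A_{\mathfrak m}$, and so over a clopen neighborhood of $\mathfrak m$ by finite presentation. Finitely many such neighborhoods cover $\Spec A$. Making them disjoint, we obtain a global lift.
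\end{proof}

As $p_*$ also preserves Nisnevich sheaves and motivic spaces, it commutes with $\mathrm L_\Nis$ and $\mathrm L_\mot$. In particular $p_*\colon\H(T)\to\H(S)$ is multiplicative for $p$ integral, and likewise for Nisnevich sheaves.

\section{Norms of pointed spaces}

In this section we prove assertions (1)--(3) of Theorem~\ref{thm:main} and compute the norm of a Thom space.

\subsection{Ideals in semilattices}

A \emph{semilattice} is a commutative monoid $B$ in which every element is idempotent. It is ordered by setting $b\le c$ if $bc=b$. An \emph{ideal} is a subset $I$, possibly empty, with $IB\subset I$. Tensor products below are formed in spaces, by the bar construction.

\begin{lemma}\label{lem:semilattice}
Let $B$ be a semilattice, $I\subset B$ an ideal, and $A$ a set with an action of $B$. Then $A\otimes_BI\to A$ is an equivalence onto the subset $IA$.
\end{lemma}

\begin{proof}
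The map of $B$-spaces $\colim_{b\in I}bB\to I$, where the colimit is indexed by the poset $I$, is an equivalence. Indeed, its fiber over $c$ is the nerve of $\{b\in I\mid c\le b\}$, which has a least element. As $bB$ is a retract of $B$, we have $A\otimes_BbB\simeq bA\subset A$. Therefore $A\otimes_BI\simeq\colim_{b\in I}bA$, and its fiber over $a\in A$ is the nerve of $\{b\in I\mid ba=a\}$. This poset is nonempty exactly when $a\in IA$. It is then cofiltered, being closed under products, so its nerve is contractible.
\end{proof}

\subsection{The unstable norms}

Let $p\colon T\to S$ be universally open and universally closed. In $\PS(\Sm_S)$, the monoid $M$ sends $U$ to the semilattice of clopen subsets of $U$ under intersection. Put $B=p_*M$, so that $B(U)$ consists of the clopen subsets of $U_T$, and define
\[
\nu\colon B\to M,\qquad \nu(b)=\{x\in U\mid p_U^{-1}(x)\subset b\}=U\smallsetminus p_U(U_T\smallsetminus b).
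\]
The set $\nu(b)$ is clopen by the assumption on $p$. Its formation commutes with intersections and with base change in $U$, so $\nu$ is a map of monoids.

We have $\nu^{-1}(1)=\{1\}$. Hence $B=\{1\}\sqcup I$, where $I=\nu^{-1}(0)$ is the ideal of clopen subsets whose complement surjects onto $U$. With $\epsilon=\rho\circ\nu_+$, this gives a cofiber sequence of $B_+$-modules
\begin{equation}\label{eq:ideal}
I_+\to B_+\xrightarrow\epsilon\Sph^0.
\end{equation}
For $Z\in\PS(\Sm_T)_\pt$ we now define $p_\otimes Z$ by \eqref{eq:norm}, omitting $u$ from the notation. Thus $p_\otimes Z=F_\epsilon(uZ)$ for the multiplicative functor $F=(p_*(-))_+$. There is a natural map $\pi\colon p_*Z\to p_\otimes Z$ of unpointed objects.

\begin{lemma}\label{lem:wedge}
Let $Z\in\PS(\Sm_T)_\pt$ be a presheaf of sets. Let $\partial Z\subset p_*Z$ consist of the sections in $Z(U_T)$ that equal the base point on some clopen subset of $U_T$ surjecting onto $U$. Then $\pi$ induces an equivalence
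\[p_*Z/\partial Z\simeq p_\otimes Z\]
in $\PS(\Sm_S)_\pt$. In particular, $p_\otimes Z$ is a presheaf of sets.
\end{lemma}

\begin{proof}
By \eqref{eq:ideal}, $p_\otimes Z$ is the quotient of $p_*Z$ by $p_*Z\otimes_BI$. This bar construction is a sifted colimit, hence is computed sectionwise. By Lemma~\ref{lem:semilattice} it is the subpresheaf $I\cdot p_*Z$. The section $b\cdot s$ equals $s$ on $b$ and the base point off $b$, so $I\cdot p_*Z=\partial Z$. Finally, the quotient is the sheafification, for clopen partitions, of the sectionwise quotient of sets.
\end{proof}

For any $Y\in\PS(\Sm_T)$, the map $Y_+\to\Sph^0$ induces $p_*(Y_+)\to B$. Pulling back $B=\{1\}\sqcup I$, we find
\begin{equation}\label{eq:split}
p_*(Y_+)=p_*Y\sqcup\bigl(p_*(Y_+)\times_BI\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
(1) If $Y$ is representable, the second summand in \eqref{eq:split} is $\partial(Y_+)$. By Lemma~\ref{lem:wedge}, $(p_*Y)_+\to p_\otimes(Y_+)$ is an equivalence. Existence and uniqueness now follow from Proposition~\ref{prop:pointing}.

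(2) Consider $\pi\colon p_*(X_+)\to p_\otimes(X_+)\simeq(p_*X)_+$. It is the identity on the summand $p_*X$. For $X=*$ it is $\nu$, so by naturality with respect to $X_+\to\Sph^0$ it sends the other summand in \eqref{eq:split} to the base point. By naturality with respect to $f$, the restriction of $p_\otimes(f)$ to $p_*Y$ is the composite
\[p_*Y\to p_*(Y_+)\xrightarrow{p_*f}p_*(X_+)\xrightarrow\pi(p_*X)_+.\]
The preimage of $p_*X$ in $p_*Y$ is $p_*Y'$, whence the first claim.

If $p$ is a fold map, $p_*$ is the $n$-fold product. The $n$-fold smash product is a multiplicative extension of it, so it is $p_\otimes$ by (1). If $p$ is a universal homeomorphism, $\nu$ is an isomorphism. Then $p_\otimes Z=L(p_*Z)$, and $\pi$ is an equivalence by Lemma~\ref{lem:modules}.

(3) By definition, $p_\otimes Z$ is the geometric realization of $[n]\mapsto(p_*Z\times B^n)_+$. Nisnevich and motivic equivalences are stable under products, $(-)_+$, and colimits, and under $p_*$ by Proposition~\ref{prop:pushforward}. So $p_\otimes$ preserves them, and it descends to the localizations by (B). The resulting functor extends $p_*$, since by (B) this can be checked after composing with the localization functor. It is unique by Proposition~\ref{prop:pointing}(1).
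\end{proof}

\subsection{Norms of Thom spaces}

For a vector bundle $V$, let $V^\times$ be the complement of the zero section and $\Sph^V=V/V^\times$. If $p$ is finite locally free and $V$ is a vector bundle on $T$, then $p_*V$ is represented by the vector bundle $\Weil_pV$, whose module of sections is the direct image of that of $V$.

\begin{proposition}\label{prop:thom}
Let $p\colon T\to S$ be finite \'etale and let $V$ be a vector bundle on $T$. Then $p_\otimes(\Sph^V)\simeq\Sph^{\Weil_pV}$ in $\Shv_\Nis(\Sm_S)_\pt$, and hence in $\H_\pt(S)$.
\end{proposition}

\begin{proof}
Form $Z=V/V^\times$ in $\PS(\Sm_T)_\pt$. By Lemma~\ref{lem:wedge}, $p_\otimes Z$ is a presheaf of sets. Both $p_\otimes Z$ and $\Sph^{\Weil_pV}$ receive a map from $p_\otimes(V_+)=(\Weil_pV)_+$. It suffices to show that these maps induce the same quotient on each stalk.

Let $U$ be the henselization of a smooth $S$-scheme at a point $x$. Then $U_T=U_1\sqcup\dots\sqcup U_n$ with each $U_i$ local. Sheafification for clopen partitions does not change the value of a presheaf on $U$ or on $U_i$, as these are connected. A clopen subset of $U_T$ surjects onto $U$ if and only if it contains some $U_i$. So Lemma~\ref{lem:wedge} gives
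\[
(p_\otimes Z)(U)=\bigwedge_{i=1}^nV(U_i)/V^\times(U_i).
\]
This is obtained from $V(U_T)_+=(\Weil_pV)(U)_+$ by collapsing the sections that are nonzero at the closed point of some $U_i$. Since $p$ is \'etale, the fiber $x\times_ST$ is the sum of these closed points with their reduced structure. The collapsed sections are thus those that are nonzero on $x\times_ST$, that is, the elements of $(\Weil_pV)^\times(U)$.
\end{proof}

\begin{remark}
The reducedness of the fiber in the last step is the only use of \'etaleness in this paper.
\end{remark}

\section{Norms of spectra}

Put $t=\Sph^{\A^1}$. By definition, $\Sigma^\infty\colon\H_\pt(S)\to\SH(S)$ is the initial colimit-preserving functor of presentably symmetric monoidal $\infty$-categories that makes $t$ invertible \cite[\S2]{Rob}. We need the corresponding statement for multiplicative functors.

\begin{lemma}\label{lem:inversion}
Let $\E\in\Mult$ and let $F\colon\H_\pt(S)\to\E$ be a multiplicative functor such that $F(t)$ is invertible. Then $F$ extends uniquely to a symmetric monoidal functor $G\colon\SH(S)\to\E$ preserving filtered colimits, and $G$ is multiplicative. In particular, $\Sigma^\infty$ is an epimorphism in $\Mult$.
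\end{lemma}

\begin{proof}
We have $\H_\pt(S)=\Ind(\C_0)$, where the subcategory $\C_0$ of compact objects contains $\Sph^0$ and $t$ and is closed under smash products. Let $\D$ be the symmetric monoidal $\infty$-category obtained from $\C_0$ by freely inverting $t$. The cyclic permutation of $t^{\wedge3}$ is homotopic to the identity, since its matrix is a product of elementary matrices. Under this condition, \cite[Proposition 2.19]{Rob} identifies the $\C_0$-module $\D$ with the colimit of
\[\C_0\xrightarrow{t\wedge-}\C_0\xrightarrow{t\wedge-}\cdots.\]
So, up to a power of $t$, every finite diagram in $\D$ comes from $\C_0$. It follows that $\D$ has finite colimits, which are compatible with those of $\C_0$ and with the smash product. It also follows that a symmetric monoidal functor on $\D$ preserves finite colimits as soon as its restriction to $\C_0$ does. By the symmetric monoidal universal property of $\Ind$ \cite[Proposition 4.8.1.10]{HA}, $\Ind(\D)$ has the property defining $\SH(S)$. By the same universal property, the extensions $G$ correspond to symmetric monoidal extensions of $F|\C_0$ to $\D$, and these form a contractible space.

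Every spectrum $E$ is naturally the colimit of the sequence $t^{-n}\wedge\Sigma^\infty\Omega^\infty(t^n\wedge E)$. Hence a sifted diagram in $\SH(S)$ is a sequential colimit of diagrams $t^{-n}\wedge\Sigma^\infty Z_n$, where $Z_n$ is a sifted diagram in $\H_\pt(S)$. The functor $G$ takes the latter to $F(t)^{-n}\otimes F(Z_n)$, so it preserves their colimits. It therefore preserves the colimit of the original diagram.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Thom spaces of vector bundles are invertible in $\SH(S)$ \cite[Corollary 2.4.19]{CD}. By Proposition~\ref{prop:thom}, $\Sigma^\infty p_\otimes(t)$ is therefore invertible, and Lemma~\ref{lem:inversion} applies.
\end{proof}

\section{Coherence}

It remains to prove Theorem~\ref{thm:main}(5). We begin with unpointed spaces, where the norm is a right adjoint.

\begin{lemma}\label{lem:unpointed}
There is a functor $\H^\otimes\colon\Span(\Sch,\all,\flf)\to\Mult$ sending $S$ to $\H(S)$ and $X\xleftarrow fY\xrightarrow pZ$ to $p_*f^*$.
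\end{lemma}

\begin{proof}
Let $p\colon T\to S$ be finite locally free, let $f\colon S'\to S$ be arbitrary, and let $q\colon T'\to S'$ and $g\colon T'\to T$ be their base changes. We claim that the exchange transformation $f^*p_*\to q_*g^*$ of functors $\H(T)\to\H(S')$ is an equivalence. Both sides preserve sifted colimits. Every object of $\Sm_T$ is the colimit in $\H(T)$ of the \v Cech nerve of a finite affine open covering, whose terms are quasi-affine. So it suffices to evaluate on a quasi-affine $X\in\Sm_T$. Every finite subset of $X$ lies in an affine open, so $\Weil_pX$ exists and belongs to $\Sm_S$ \cite[\S7.6, Theorem 4 and Proposition 5]{BLR}. Since $p_*$ and $q_*$ commute with $\mathrm L_\mot$, the exchange map is $\mathrm L_\mot$ of the isomorphism $(\Weil_pX)_{S'}\simeq\Weil_q(X_{T'})$.

Barwick's unfurling construction \cite[Proposition 11.6]{Bar} extends a presheaf of $\infty$-categories to spans whenever the pullbacks along forward legs have adjoints satisfying base change. It yields $\H^\otimes$ as a functor to $\infty$-categories. Each $p_*f^*$ preserves finite products and sifted colimits, so the cartesian monoidal structures lift this functor to $\Mult$.
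\end{proof}

\begin{lemma}\label{lem:epi}
Let $A\colon\mathcal I\to\Mult$ be a functor, and for each $i\in\mathcal I$ let $e_i\colon A(i)\to\D_i$ be an epimorphism. Suppose that $e_j\circ A(\alpha)$ extends along $e_i$ for every $\alpha\colon i\to j$. Then the $e_i$ are the components of a unique natural transformation $A\to\D$ of functors on $\mathcal I$.
\end{lemma}

\begin{proof}
Consider the $\infty$-category of pairs consisting of $i\in\mathcal I$ and an arrow of $\Mult$ with source $A(i)$. Let $\mathcal J$ be its full subcategory on the pairs $(i,e_i)$. The fiber of $\Map((i,e_i),(j,e_j))\to\Map(i,j)$ over $\alpha$ is the space of extensions of $e_j\circ A(\alpha)$ along $e_i$, which is contractible. So $\mathcal J\to\mathcal I$ is an equivalence. A section of it is the same as a natural transformation with the given components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
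Apply Lemma~\ref{lem:epi} to $\H^\otimes$ and the epimorphisms $(-)_+\colon\H(S)\to\H_\pt(S)$ of Proposition~\ref{prop:pointing}. The required extension of $p_*f^*$ is $p_\otimes f^*$, which exists by (3). This gives $\H_\pt^\otimes$ and the transformation $(-)_+$. Now restrict to $\Span(\Sch,\all,\fet)$ and apply Lemma~\ref{lem:epi} to the epimorphisms $\Sigma^\infty$ of Lemma~\ref{lem:inversion}. The required extensions exist by (4). This gives $\SH^\otimes$ and the transformation $\Sigma^\infty$.
\end{proof}

\begin{thebibliography}{CHLL}

\bibitem[Bac]{Bac} T.~Bachmann, \emph{Motivic spectral Mackey functors}, arXiv:2205.13926.

\bibitem[BHop]{BHop} T.~Bachmann and M.~J.~Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem[BH]{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021), arXiv:1711.03061.

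\bibitem[Bar]{Bar} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic K-theory (I)}, Adv. Math. \textbf{304} (2017).

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CLS]{CLS} C.~Chu, O.~Lorscheid, and R.~Santhanam, \emph{Sheaves and K-theory for $\mathbb F_1$-schemes}, arXiv:1010.2896.

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CHLL]{CHLL} B.~Cnossen, R.~Haugseng, T.~Lenz, and S.~Linskens, \emph{Normed equivariant ring spectra and higher Tambara functors}, preprint, 2024.

\bibitem[Del]{Del} P.~Deligne, \emph{Voevodsky's lectures on motivic cohomology 2000/2001}, in: Algebraic Topology, Abel Symposia \textbf{4}, Springer, 2009.

\bibitem[HJS]{HJS} K.~Hilman, B.~Juran, and N.~Stewart, \emph{Normed idempotence of spectra and distributivity in equivariant higher algebra}, arXiv:2610.22074.

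\bibitem[Hoy]{Hoy} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, September 2017.

\bibitem[MV]{MV} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem[Rob]{Rob} M.~Robalo, \emph{K-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015).

\bibitem[Shi]{Shi} B.~Shin, \emph{Norms and transfers in motivic homotopy theory}, arXiv:2305.12684.

\bibitem[Voe]{Voe} V.~Voevodsky, \emph{Simplicial radditive functors}, J. K-Theory \textbf{5} (2010).

\end{thebibliography}

\end{document}
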